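\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand\RR{\ensuremath{\mathbb{R}}}
\newcommand\eps{\ensuremath{\varepsilon}}
\newcommand\Gr{\ensuremath{\mathcal{G}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A sharp form of Pleijel's nodal domain theorem\\ for Neumann and Robin eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu_k$ be the number of nodal domains of a $k$-th Neumann eigenfunction of a domain in $\RR^n$. Assuming Weyl's law, and no regularity of the boundary, we prove that $\limsup \nu_k/k\le\kappa(n)$, where $\kappa(n)$ is the constant of an optimal packing problem. For $n\ge3$ this constant is the best possible: it is attained by a bounded domain whose boundary is smooth except at one point. Without Weyl's law, the upper limit can be equal to $1$. We show that $\kappa(n)$ is smaller than Pleijel's constant but within a factor $200$ of it in every dimension, and that $\kappa(2)<0.689$. The upper bound extends to Robin conditions of any sign.
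\end{abstract}

\section{Introduction}

\subsection{Problem and results}

The aim of this paper is to find the best constant in Pleijel's theorem for the Neumann Laplacian, and to remove the assumptions on the boundary. Let $\Omega\subset\RR^n$, with $n\ge2$, be a \emph{domain}, that is, a connected open set, of finite volume. The Neumann Laplacian $-\Delta^N_\Omega$ is the operator associated with the form $\int_\Omega|\nabla f|^2$ on $H^1(\Omega)$. When its spectrum is discrete, we write $(\mu_k(\Omega))_{k\ge1}$ for its eigenvalues, repeated according to multiplicity, and $N_\Omega(\lambda)$ for the number of those which do not exceed $\lambda$. The first Dirichlet eigenvalue of an open set $D$ is denoted by $\lambda_1(D)$.

The \emph{nodal domains} of an eigenfunction $u$ are the connected components of $\{u\neq0\}$. Let $\nu_k^N(\Omega)$ be the largest number of nodal domains of an eigenfunction associated with $\mu_k(\Omega)$. Courant's theorem states that $\nu^N_k(\Omega)\le k$. We write $\omega_n$ for the volume of the unit ball, $j^2$ for its first Dirichlet eigenvalue, and
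\begin{equation*}
c_n:=\frac{\omega_n}{(2\pi)^n},\qquad \gamma(n):=\frac{1}{c_n\,\omega_n\, j^n}<1 .
\end{equation*}
In the Dirichlet case, \AA.~Pleijel \cite{Ple} and, in higher dimension, P.~B\'erard and D.~Meyer \cite{BM} showed that Courant's bound is asymptotically improved by the factor $\gamma(n)$. The Neumann case was treated by I.~Polterovich \cite{Pol} for piecewise-analytic planar domains, and then by C.~L\'ena \cite{Len}.

\begin{thm}[\cite{Len}]\label{thmLena}
If $\Omega$ is a bounded domain with a $C^{1,1}$ boundary, then $\limsup_{k\to+\infty}\nu_k^N(\Omega)/k\le\gamma(n)$.
\end{thm}

This has since been improved in two directions. N.~De Ponti, S.~Farinelli and I.~Y.~Violo \cite{DFV} extended it to uniform domains, which include Lipschitz domains. On the other hand, J.~Bourgain \cite{Bou}, S.~Steinerberger \cite{Ste} and H.~Donnelly \cite{Don} showed that $\gamma(n)$ is not optimal in the Dirichlet case, and A.~Hassannezhad and D.~Sher \cite{HS} did so for the Neumann and Robin problems. The strongest statement known to us is due to K.~Gittins, A.~Hassannezhad, C.~L\'ena and D.~Sher.

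\begin{thm}[\cite{GHLS}]\label{thmGHLS}
There exists $\eps(n)>0$ such that $\limsup_{k\to+\infty}\nu_k^N(\Omega)/k\le\gamma(n)-\eps(n)$ for every bounded Lipschitz domain. The same holds for the Robin problem with a bounded coefficient.
\end{thm}

The gain $\eps(n)$ is not explicit there. In the plane, where $\gamma(2)=0.69166\ldots$, the gain computed in \cite{Bou} is of order $10^{-9}$.

To state our results, let $P(U,\lambda)$ be the largest number of pairwise disjoint non-empty open subsets $D$ of an open set $U$ with $\lambda_1(D)<\lambda$. We set
\begin{equation}\label{eqKappa}
p_n:=\lim_{\lambda\to+\infty}\frac{P((0,1)^n,\lambda)}{\lambda^{n/2}},\qquad \kappa(n):=\frac{p_n}{c_n}.
\end{equation}
The limit exists (see Section \ref{secPrelim}), and it is the constant governing spectral minimal partitions with many cells. In the Dirichlet case, the bound by this constant is already in the survey of B.~Helffer and T.~Hoffmann-Ostenhof \cite[Section 3]{HH}. We say that $\Omega$ \emph{satisfies Weyl's law} if $-\Delta^N_\Omega$ has discrete spectrum and $N_\Omega(\lambda)\sim c_n|\Omega|\lambda^{n/2}$ as $\lambda\to+\infty$.

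\begin{thm}\label{thmMain}
If $\Omega\subset\RR^n$, with $n\ge2$, is a domain of finite volume which satisfies Weyl's law,
\begin{equation*}
\limsup_{k\to+\infty}\frac{\nu_k^N(\Omega)}{k}\le\kappa(n).
\end{equation*}
\end{thm}

The theorem applies, for instance, to every bounded domain with a $C^{0,\alpha}$ boundary, $\alpha>1-1/n$, by the work of Yu.~Netrusov and Yu.~Safarov \cite{NS}. Such domains can have outward cusps, and need not be uniform. The next two results show that the constant cannot be lowered when $n\ge3$, and that the hypothesis cannot be dropped.

\begin{thm}\label{thmSharp}
For every $n\ge3$, there exists a bounded domain $\Omega\subset\RR^n$, whose boundary is $C^\infty$ except at one point, which satisfies Weyl's law and
\begin{equation*}
\limsup_{k\to+\infty}\frac{\nu_k^N(\Omega)}{k}=\kappa(n).
\end{equation*}
\end{thm}

\begin{thm}\label{thmNoWeyl}
For every $n\ge2$, there exists a bounded domain $\Omega\subset\RR^n$, whose boundary is $C^\infty$ except at one point, such that $-\Delta_\Omega^N$ has discrete spectrum and $\limsup_{k\to+\infty}\nu_k^N(\Omega)/k=1$.
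\end{thm}

We also estimate the constant.

\begin{thm}\label{thmConst}
For every $n\ge2$, we have $\gamma(n)/200\le\kappa(n)<\gamma(n)$. In dimension $2$,
\begin{equation*}
0.675<\kappa(2)\le\frac{255}{256}\,\gamma(2)<0.689 .
\end{equation*}
\end{thm}

The planar gain is thus larger than $2.6\cdot10^{-3}$. It is new for smooth domains, and for the Dirichlet problem as well. Finally, given a real function $h$ on $\partial\Omega$, let $\nu_k^R(\Omega,h)$ be the analogue of $\nu_k^N(\Omega)$ for the boundary condition $\frac{\partial u}{\partial\nu}+hu=0$.

\begin{thm}\label{thmRobin}
If $\Omega$ is a bounded Lipschitz domain and $h\in L^p(\partial\Omega)$ with $p>n-1$,
\begin{equation*}
\limsup_{k\to+\infty}\frac{\nu_k^R(\Omega,h)}{k}\le\kappa(n).
\end{equation*}
\end{thm}

Polterovich \cite{Pol} conjectured that the best constant for regular planar domains is $2/\pi$, the value given by rectangles. The corresponding value for product eigenfunctions of boxes in $\RR^n$ is $2^n/(\omega_nn^{n/2})$, which is what \eqref{eqKappa} would give if the best packing were made of cubes. Hexagonal prisms do strictly better than cubes (see Section \ref{secEndPlane}). By Theorem \ref{thmSharp}, the analogue of the conjecture is therefore false, in every dimension $n\ge3$, for domains with one singular boundary point. It fails by an exponential factor, since the value for boxes is $(e/2\pi)^{n/2+o(n)}\gamma(n)$.

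Let us state what remains open. We do not know the best constant when $n=2$, nor when the whole boundary is required to be smooth. In particular, we neither prove nor disprove Polterovich's conjecture itself. Moreover, $\kappa(n)$ is not known in closed form. The hexagonal conjecture for minimal partitions \cite{CL,HH} predicts $\kappa(2)\approx0.676$; see \cite{Li} for the case of convex polygonal cells.

\subsection{Overview of the paper}

Theorem \ref{thmMain} is proved in Section \ref{secProof}. We use L\'ena's division of the nodal domains into bulk and boundary domains \cite{Len}. In \cite{Len,DFV,GHLS}, the boundary domains are counted with a Faber--Krahn inequality valid up to $\partial\Omega$, and this is where regularity is needed. We count them with the min-max principle instead: Weyl's law says that almost all eigenvalues are accounted for by the interior, which leaves few for the boundary. The only other tool is the following identity.

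\begin{prop}\label{propGreen}
Let $u$ be an eigenfunction of $-\Delta^N_\Omega$ associated with $\mu$, let $D$ be a nodal domain of $u$, and let $u_D:=u\mathbf 1_D$. Then $u_D$ is locally Lipschitz and belongs to $H^1(\Omega)$. For any bounded smooth function $\chi$ with a bounded gradient,
\begin{equation}\label{eqGreen}
\int_\Omega|\nabla(\chi u_D)|^2\,dx=\mu\int_\Omega\chi^2u_D^2\,dx+\int_\Omega|\nabla\chi|^2u_D^2\,dx .
\end{equation}
\end{prop}

Section \ref{secSharp} contains the proofs of Theorems \ref{thmSharp} and \ref{thmNoWeyl}. Starting from an almost optimal packing, we find a solution of the Helmholtz equation which has a nodal domain in each cell and is produced by point sources on the boundary. This uses the Runge approximation argument of P.~Lax \cite{Lax} and B.~Malgrange; A.~Enciso and D.~Peralta-Salas \cite{EP} have used such approximations to prescribe level sets. We then create the sources by attaching to the domain a thin resonating tree. Thin graphs were used by Y.~Colin de Verdi\`ere \cite{CdV} to prescribe eigenvalues.

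Theorem \ref{thmConst} is proved in Section \ref{secConst}. The planar bound combines two inequalities for the inner (conformal) radius: a quantitative Faber--Krahn inequality and a sharp honeycomb inequality. Section \ref{secAux} contains the proofs of Proposition \ref{propGreen} and of a convergence result for thin trees. Section \ref{secRobin} deals with the Robin condition.

\section{Proof of the main theorem}\label{secProof}

\subsection{Preliminaries}\label{secPrelim}

Let $p(L):=P((0,L)^n,1)$, so that $P((0,1)^n,\lambda)=p(\sqrt\lambda)$ by scaling. The Faber--Krahn inequality gives $p(L)\le L^n/(\omega_nj^n)$. Repeating a packing gives $p(L)\ge\lfloor L/L_0\rfloor^np(L_0)$. Hence $p(L)/L^n$ converges to its supremum $p_n$, and $\kappa(n)\le\gamma(n)$.

If $U$ is an open set of finite volume, we can almost fill it with finitely many disjoint cubes. Therefore
\begin{equation}\label{eqPackLow}
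\liminf_{\lambda\to+\infty}\lambda^{-n/2}P(U,\lambda)\ge p_n|U|.
\end{equation}
If $U$ is bounded and $Q$ is an open cube containing $\overline U$, then $P(U,\lambda)+P(Q\setminus\overline U,\lambda)\le P(Q,\lambda)$. Applying \eqref{eqPackLow} to $Q\setminus\overline U$, we get
\begin{equation}\label{eqPackUp}
\limsup_{\lambda\to+\infty}\lambda^{-n/2}P(U,\lambda)\le p_n|\overline U|.
\end{equation}

\subsection{Two types of nodal domains}

We fix $\eps>0$ and a finite union $W$ of disjoint open cubes with $\overline W\subset\Omega$ and $|\Omega\setminus W|<\eps$. We choose smooth functions $\chi_0,\chi_1$ such that $\chi_0^2+\chi_1^2=1$, $\chi_1=0$ on $W$, and $\chi_0\in C_c^\infty(U)$ for some open set $U$ with compact closure in $\Omega$. Let $C$ be a constant such that $2|\nabla\chi_i|^2<C$ for $i=0,1$.

Let $u$ be an eigenfunction associated with $\mu=\mu_k(\Omega)$. A nodal domain $D$ is a \emph{bulk domain} if $\int\chi_0^2u_D^2\ge\frac12\int u_D^2$. Otherwise $\int\chi_1^2u_D^2>\frac12\int u_D^2$, and $D$ is a \emph{boundary domain}. We denote their numbers by $\nu_0$ and $\nu_1$. By Proposition \ref{propGreen}, the Rayleigh quotient of $\chi_0u_D$ in the first case, and that of $\chi_1u_D$ in the second, is smaller than $\mu+C$.

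\subsection{Bulk domains and boundary domains}

If $D$ is a bulk domain, $\chi_0u_D$ is Lipschitz and vanishes outside $D\cap U$. It thus belongs to $H^1_0(D\cap U)$, and $\lambda_1(D\cap U)<\mu+C$. By \eqref{eqPackUp},
\begin{equation}\label{eqBulk}
\nu_0\le P(U,\mu+C)\le(p_n|\Omega|+o(1))\,\mu^{n/2}.
\end{equation}

Let us now consider the functions $\chi_1u_D$, where $D$ is a boundary domain, together with the Dirichlet eigenfunctions of $W$ whose eigenvalue is at most $\mu$, extended by zero. The latter number $(c_n|W|+o(1))\mu^{n/2}$. All these functions are pairwise orthogonal, both in $L^2(\Omega)$ and for the Dirichlet form, and their Rayleigh quotients are below $\mu+C$. The min-max principle gives
\begin{equation*}
\nu_1+(c_n|W|+o(1))\,\mu^{n/2}\le N_\Omega(\mu+C).
\end{equation*}
Since $\Omega$ satisfies Weyl's law,
\begin{equation}\label{eqBoundary}
\nu_1\le(c_n\eps+o(1))\,\mu^{n/2}.
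\end{equation}

\subsection{End of the proof}

The remainders in \eqref{eqBulk} and \eqref{eqBoundary} do not depend on $u$, and $k\sim c_n|\Omega|\mu_k(\Omega)^{n/2}$. We obtain
\begin{equation*}
\limsup_{k\to+\infty}\frac{\nu_k^N(\Omega)}k\le\kappa(n)+\frac{\eps}{|\Omega|},
\end{equation*}
and we let $\eps$ tend to $0$.

\section{Optimality of the constant and role of Weyl's law}\label{secSharp}

\subsection{Preliminaries: attaching thin trees}

Let $\Omega$ be a bounded domain with a $C^\infty$ boundary. A \emph{site} is an open ball $B$ centred on $\{x_n=0\}$ such that $\Omega\cap B=B\cap\{x_n<0\}$. We consider finite trees $G\subset B\cap\{x_n\ge0\}$, whose edges are segments meeting only at their common vertices. We require that $G$ meets $\{x_n=0\}$ exactly in a non-empty set of vertices of degree one, called the \emph{feet}. Each edge $e$ carries a weight $w_e>0$.

Let $A_G$ be the operator in $\bigoplus_eL^2(e,w_e\,dt)$ associated with the form $\sum_ew_e\int_e\psi'^2$, on the continuous functions which are $H^1$ on each edge and vanish at the feet. Its eigenfunctions satisfy Kirchhoff's condition at the other vertices: the weighted outgoing derivatives sum to zero. We denote its counting function by $N_G$, and we set $A:=-\Delta^N_\Omega\oplus A_G$.

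We thicken $G$ as follows. Let $r_e$ be the radius of an $(n-1)$-dimensional ball of volume $w_e$. For a vertex $z$, let $Z_z$ be the union of the half-cylinders of radius $r_e$ issued from the origin in the directions of the edges at $z$, and of $\{x_n<0\}$ if $z$ is a foot. We take $R>\max r_e$ so large that these pieces have disjoint closures outside $B(0,R)$. We modify $Z_z$ inside $B(0,R)$ to make it a domain with a $C^\infty$ boundary, still containing $\{x_n<0\}$ if $z$ is a foot.

For small $\eps$, the set $\Omega_\eps$ coincides with $z+\eps Z_z$ in each ball $B(z,2\eps R)$. Elsewhere it is the union of $\Omega$ and of the cylinders of radius $\eps r_e$ around the edges. It is a smooth domain which contains $\Omega$ and coincides with it outside $B$. It is covered, with multiplicity at most two, by the following sets:
\begin{itemize}
\item the domain $\Omega$;
\item the \emph{junctions} $J_z:=\Omega_\eps\cap B(z,2\eps R)$, which are dilates of fixed Lipschitz domains;
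\item the \emph{tubes} $C_e$, which are the right cylinders of radius $\eps r_e$ whose axis is $e$, shortened by $\eps R$ at each end.
\end{itemize}

If $\mu$ is not an eigenvalue of $-\Delta_\Omega^N$, we write $\Gr_\mu(x,y)$ for the kernel of $(-\Delta^N_\Omega-\mu)^{-1}$. It is symmetric, and smooth on $\overline\Omega\times\overline\Omega$ off the diagonal.

\begin{prop}\label{propTree}
The following holds as $\eps\to0$.
\begin{enumerate}[i.]
\item For each $k$, $\mu_k(\Omega_\eps)$ tends to the $k$-th eigenvalue of $A$.
\item Let $\mu$ be a simple eigenvalue of $A$, with eigenfunction $(u,\psi)$. The corresponding eigenfunctions $u_\eps$ of $\Omega_\eps$ can be chosen with the same $L^2$-norm as $(u,\psi)$ and so that $u_\eps\to u$ in $L^2(\Omega)$. Moreover, $\eps^{(n-1)/2}u_\eps\to\psi(t)$ uniformly on the cross-section of $C_e$ at any given interior point $t$ of $e$.
\item If in addition $\mu$ is not an eigenvalue of $-\Delta^N_\Omega$, then, locally uniformly in $\Omega$,
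\begin{equation*}
\eps^{-(n-1)/2}u_\eps\to\sum_{p\text{ foot}}w_p\,\psi'(p)\,\Gr_\mu(\cdot,p).
\end{equation*}
Here $w_p$ is the weight of the edge at $p$, and the derivative is taken into that edge.
\item Given $\eta>0$, if $\eps$ is small enough then, for all $\lambda\ge0$,
\begin{equation*}
N_{\Omega_\eps}(\lambda)\le N_\Omega((1+\eta)\lambda)+N_G((1+\eta)\lambda)+\eta\lambda^{n/2}.
\end{equation*}
\end{enumerate}
\end{prop}

Property i is of a well-known type, see for instance \cite{KZ,ExP}. A full proof of the proposition is given in Section \ref{secAux}.

We will attach infinitely many trees. We fix a smooth bounded convex domain $\Omega_1$ with a flat face, and sites $(B_m)_{m\ge1}$ with disjoint closures, shrinking to a point. We set $\eta_m:=2^{-m}$ and $\Pi_m:=\prod_{l\ge m}(1+\eta_l)<3$. Step $m$ consists of three choices.
\begin{enumerate}[a.]
\item We choose a tree $G_m$ in $B_m$ and a simple eigenvalue $\mu^{(m)}$ of $A_{G_m}$ which is not a Neumann eigenvalue of $\Omega_m$. The spectrum of $A_{G_m}$ must lie above $3(\mu^{(l)}+1)$ for all $l<m$.
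\item We set $\Omega_{m+1}:=(\Omega_m)_{\eps_m}$. We take $\eps_m$ so small that Property iv holds with $\eta=\eta_m$, and that the eigenvalue of $\Omega_{m+1}$ corresponding to $\mu^{(m)}$ is simple and within $1/2$ of it. Let $u^{(m)}$ be an associated eigenfunction.
\item We select finitely many \emph{sign conditions} satisfied by $u^{(m)}$. These are inequalities $u^{(m)}>0$ or $u^{(m)}<0$, on compact subsets of $\Omega_{m+1}$ or on closed cross-sections of the tubes of $G_m$.
\end{enumerate}
The set $\Omega_\infty:=\bigcup_m\Omega_m$ is a bounded domain, whose boundary is $C^\infty$ except at one point.

\begin{lem}\label{lemLimit}
The operator $-\Delta^N_{\Omega_\infty}$ has discrete spectrum and, for all $m$ and $\lambda$,
\begin{equation}\label{eqCount}
N_{\Omega_\infty}(\lambda)\le N_{\Omega_m}(\Pi_m\lambda)+\sum_{l\ge m}\left(N_{G_l}(\Pi_m\lambda)+\eta_l(\Pi_m\lambda)^{n/2}\right).
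\end{equation}
If each $\eps_l$ is small enough, given the previous choices, then for each $m$ the domain $\Omega_\infty$ has an eigenfunction which satisfies the sign conditions of step $m$, with an eigenvalue within $1$ of $\mu^{(m)}$.
\end{lem}

\begin{proof}
Iterating Property iv, we see that the right-hand side of \eqref{eqCount} bounds $N_{\Omega_i}(\lambda)$ for all $i\ge m$. It is finite and right-continuous in $\lambda$, because the bottom of the spectrum of $A_{G_l}$ tends to $+\infty$. Take a finite-dimensional subspace of $H^1(\Omega_\infty)$ on which the Rayleigh quotient is less than $\lambda$. For large $i$, it restricts injectively to a subspace of $H^1(\Omega_i)$ with the same property. This proves the discreteness and \eqref{eqCount}.

By elliptic regularity, which holds up to the smooth Neumann boundary of the tubes, there exists $\delta_m\in(0,1/2)$ with the following property. An eigenfunction of $\Omega_\infty$ satisfies the sign conditions of step $m$ as soon as it is $\delta_m$-close to $u^{(m)}$ in $L^2(\Omega_{m+1})$ and the two eigenvalues are $\delta_m$-close.

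At each step $l>m$, the simple eigenvalue which continues $\mu^{(m)}$ lies below the spectrum of $A_{G_l}$. By Properties i and ii, we can take $\eps_l$ so small that, for every $m<l$, this eigenvalue stays simple and moves by less than $2^{-l}\delta_m$, and the eigenfunction moves by less than $2^{-l}\delta_m$ in $L^2(\Omega_l)$. The successive eigenfunctions have bounded $H^1$-norms. They therefore converge weakly in each $H^1(\Omega_i)$ to a function of $H^1(\Omega_\infty)$. For any $f\in H^1(\Omega_\infty)$, we have $\|f\|_{H^1(\Omega_\infty\setminus\Omega_i)}\to0$ as $i\to+\infty$, so that we can pass to the limit in the weak eigenvalue equation tested with $f$.
\end{proof}

\subsection{First main step: point sources producing many nodal domains}\label{secRunge}

We assume that $n\ge3$. Let $\Omega$ be a smooth bounded domain with a site $B$ centred at $0$, and let $\eta>0$.

\begin{lem}\label{lemPattern}
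There exist arbitrarily large numbers $\mu$, outside the spectrum of $-\Delta^N_\Omega$, for which one can find:
\begin{itemize}
\item a compact set $K\subset\Omega$, with $\Omega\setminus K$ connected, which is the union of $M\ge(1-\eta)p_n|\Omega|\mu^{n/2}$ disjoint compact sets $K_i$;
\item points $x_i\in K_i$, and a solution $v$ of $\Delta v+\mu v=0$ near $K$, such that $v(x_i)>0$ and $v<0$ on $\partial K_i$ for all $i$.
\end{itemize}
\end{lem}

Any continuous function satisfying the same inequalities as $v$ has a nodal domain inside each $K_i$.

\begin{proof}
By \eqref{eqPackLow}, for large $\mu_0$ there are $M>(1-\eta)p_n|\Omega|\mu_0^{n/2}$ disjoint open sets $D_i\subset\Omega$ and functions $f_i\in C_c^\infty(D_i)$ with Rayleigh quotients below $\mu_0$. Let $E\subset\bigcup D_i$ be a compact set with a smooth boundary containing their supports. We join the finitely many components of $\RR^n\setminus E$ by a polygonal line. As $n\ge3$, this line has zero capacity. We can thus cut off the $f_i$ near it while keeping their quotients below $\mu_0$. Removing from $E$ a thin open neighbourhood of the line, we obtain a compact set which contains the new supports and has a connected complement.

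We exhaust this complement by smooth domains. This yields a smooth open set $U$ containing the supports, with $\overline U\subset\bigcup D_i$ and $\RR^n\setminus\overline U$ connected. The sets $U_i:=U\cap D_i$ satisfy $\lambda_1(U_i)<\mu_0$.

We take $\mu$ slightly larger than $\mu_0$, neither a Neumann eigenvalue of $\Omega$ nor a Dirichlet eigenvalue of $U$. Let $v$ solve $\Delta v+\mu v=0$ in $U$, with $v=-1$ on $\partial U$. If $\varphi\ge0$ is a first Dirichlet eigenfunction of $U_i$, Green's formula gives
\begin{equation*}
(\lambda_1(U_i)-\mu)\int_{U_i}v\varphi\,dx=\int_{\partial U_i}\frac{\partial\varphi}{\partial\nu}\,d\sigma<0 .
\end{equation*}
Hence $v(x_i)>0$ for some $x_i\in U_i$. We set $K_i:=\{x\in U_i\,;\,\mathrm{dist}(x,\partial U_i)\ge\delta\}$ with $\delta$ small. Then $\RR^n\setminus K$ is connected. So is $\Omega\setminus K$, since it is the intersection of two connected open sets which cover $\RR^n$ (by the Mayer--Vietoris sequence).
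\end{proof}

\begin{lem}\label{lemRunge}
There is a finite set $F\subset\mathbb Z^{n-1}\times\{0\}$ with the following property. For all small $s>0$, there exist non-zero coefficients $(a_p)_{p\in sF}$, of both signs, such that $\sum_pa_p\Gr_\mu(\cdot,p)$ is positive at each $x_i$ and negative on each $\partial K_i$.
\end{lem}

\begin{proof}
Let us show that $v$ is a uniform limit on $K$ of linear combinations of the functions $\partial_y^\alpha\Gr_\mu(\cdot,0)$, where $\partial_y^\alpha$ ranges over the derivatives in $y_1,\dots,y_{n-1}$. Let $\mathfrak m$ be a signed measure on $K$ which annihilates these functions, and let $g(y):=\int\Gr_\mu(x,y)\,d\mathfrak m(x)$. Then $(-\Delta-\mu)g=\mathfrak m$, and $g$ satisfies the Neumann condition.

The even reflection of $g$ is analytic near $0$, and all its tangential derivatives vanish at $0$. The Cauchy data of $g$ therefore vanish on a piece of $\{x_n=0\}$, and $g=0$ in the connected set $\Omega\setminus K$. It follows that $\int v\,d\mathfrak m=\langle g,(-\Delta-\mu)v\rangle=0$. The claim results from the Hahn--Banach theorem.

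We fix a combination which satisfies the same strict inequalities as $v$, and we replace the derivatives by finite differences of step $s$. Adding two points to $F$ and perturbing the coefficients slightly, we can make them non-zero and of both signs.
\end{proof}

\subsection{Second main step: a tree creating the sources}

\begin{lem}\label{lemResonator}
If $\mu$ is large enough, depending only on $B$, $\eta$ and $n$, and if $s$ is small enough, there exists a tree $G$ in $B$, with set of feet $sF$, such that:
\begin{enumerate}[i.]
\item $\mu$ is a simple eigenvalue of $A_G$, with an eigenfunction $\psi$ such that $w_p\psi'(p)=a_p$ for all $p\in sF$;
\item the spectrum of $A_G$ lies in $[\mu/40,+\infty)$, and $N_G(\lambda)\le\eta\lambda^{n/2}$ for all $\lambda\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $\tau:=\sqrt\mu$. Since $n-1\ge2$, there is a unit vector $d\in\RR^{n-1}\times\{0\}$ which is not parallel to the difference of any two distinct points of $F$. We place two vertices at $z_\pm:=s(e_n\pm d)$. We join $p\in sF$ to $z_+$ if $a_p>0$, and to $z_-$ if $a_p<0$. By the choice of $d$, these \emph{legs} do not cross. We denote their lengths by $\ell_p$, and we take $s$ so small that $\sum_p\ell_p<1/\tau$.

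Let $b_\pm:=\sum_{\pm a_p>0}|a_p|\cos(\tau\ell_p)>0$. We assume that $b_+\ge b_-$, the other case being symmetric. We define $w_0$ and $\theta_\pm\in(\pi/2,\pi)$ by
\begin{equation*}
w_0\tau=\sqrt2\,b_+,\qquad -w_0\tau\cos\theta_\pm=b_\pm ,
\end{equation*}
so that $\theta_+=3\pi/4$. We join $z_-$ to $z_+$ by a path made of two edges of weight $w_0$, lying above the height $s$, of total length $L:=(\theta_++\theta_-)/\tau<2\pi/\tau$. The leg from $p$ to $z_\pm$ receives the weight
\begin{equation*}
w_p:=\frac{|a_p|\sin(\tau\ell_p)}{\tau\sin\theta_\pm}.
\end{equation*}
The tree lies within a distance $O(1/\tau)$ of $0$, hence in $B$ for large $\mu$.

On the path, parametrized by arc length $t\in[-\theta_-/\tau,\theta_+/\tau]$, we set $\psi(t):=\sin(\tau t)$. On the leg from $p$, we set $\psi(t):=a_p\sin(\tau t)/(\tau w_p)$, where $t$ is the distance to $p$. This function is continuous, and $w_p\psi'(p)=a_p$. Kirchhoff's condition at $z_\pm$ reads $w_0\tau\cos\theta_\pm+b_\pm=0$, and is satisfied. Since $\tau\ell_p<1$, any eigenfunction associated with $\mu$ is determined on the legs by its values at $z_\pm$. On the path it solves a Sturm--Liouville problem with separated boundary conditions. The eigenvalue $\mu$ is therefore simple.

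Let $f$ be in the form domain. On the leg from $p$ to $z_\pm$, we have $\int f'^2\ge f(z_\pm)^2/\ell_p$ and $\int f'^2\ge(\pi/2\ell_p)^2\int f^2$. Averaging, we find
\begin{equation*}
\int f'^2\ge\frac{f(z_\pm)^2}{2\ell_p}+\mu\int f^2 .
\end{equation*}
Moreover $\sum_{a_p>0}w_p/\ell_p\ge\sqrt2\,b_+=w_0\tau$, because $\sin x\ge x\cos x$ on $[0,1]$. On the path,
\begin{equation*}
\int f^2\le2Lf(z_+)^2+L^2\int f'^2\le\frac{40}\mu\left(\frac\tau2f(z_+)^2+\int f'^2\right).
\end{equation*}
Together, these inequalities give $A_G\ge\mu/40$. Imposing a Dirichlet condition at $z_+$ and $z_-$ splits $G$ into intervals of total length less than $3\pi/\tau$. Hence $N_G(\lambda)\le2+3\sqrt{\lambda/\mu}$. For large $\mu$, this is at most $\eta\lambda^{n/2}$ whenever $\lambda\ge\mu/40$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmSharp}}

At step $m$, we apply Lemmas \ref{lemPattern}, \ref{lemRunge} and \ref{lemResonator} to $\Omega_m$, $B_m$ and $\eta_m$. We take $\mu=\mu^{(m)}$ so large that condition a holds. By Property iii of Proposition \ref{propTree}, if $\eps_m$ is small, $u^{(m)}$ is positive at each $x_i$ and negative on each $\partial K_i$. These are the sign conditions of step $m$.

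Since $N_{G_l}(\lambda)\le\eta_l\lambda^{n/2}$, Inequality \eqref{eqCount} and Weyl's law for the smooth domain $\Omega_m$ give
\begin{equation*}
\limsup_{\lambda\to+\infty}\lambda^{-n/2}N_{\Omega_\infty}(\lambda)\le\Pi_m^{n/2}\left(c_n|\Omega_m|+4\eta_m\right).
\end{equation*}
The right-hand side tends to $c_n|\Omega_\infty|$ as $m\to+\infty$. The matching lower bound follows by comparison with the Dirichlet problem in $\Omega_m$. Thus $\Omega_\infty$ satisfies Weyl's law.

By Lemma \ref{lemLimit}, $\Omega_\infty$ has an eigenfunction with at least $(1-\eta_m)p_n|\Omega_m|(\mu^{(m)})^{n/2}$ nodal domains, whose eigenvalue is within $1$ of $\mu^{(m)}$. By Weyl's law, its rank is equivalent to $c_n|\Omega_\infty|(\mu^{(m)})^{n/2}$. The upper limit of $\nu_k^N(\Omega_\infty)/k$ is therefore at least $\kappa(n)$. It is at most $\kappa(n)$ by Theorem \ref{thmMain}.

\subsection{Proof of Theorem \ref{thmNoWeyl}}

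Here $n\ge2$. We take for $G_m$ a star with $M+1$ edges of length $L$. One edge is vertical, ends at a foot, and has weight $M$. The $M$ others, the \emph{teeth}, point upwards and have weight $1$.

The functions which are the same on all the teeth give the Dirichlet--Neumann problem on an interval of length $2L$, with simple eigenvalues $((2i+1)\pi/4L)^2$, $i\ge0$. The orthogonal complement gives the eigenvalues $((2i+1)\pi/2L)^2$, with multiplicity $M-1$. The two families are disjoint, and
\begin{equation*}
N_{G_m}(\lambda)\le(M+1)\left(L\sqrt\lambda/\pi+1\right).
\end{equation*}
We set $\mu^{(m)}:=((m+\frac14)\pi/L)^2$, which belongs to the first family. We choose $L$ so that $G_m\subset B_m$ and condition a holds; this choice does not depend on $M$. We then take $M$ larger than $m$ and than
\begin{equation*}
N_{\Omega_m}\big(3(\mu^{(m)}+1)\big)+\big(3(\mu^{(m)}+1)\big)^{n/2}.
\end{equation*}

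On a tooth, $\psi$ is a non-zero multiple of $\cos(\sqrt{\mu^{(m)}}\,t)$, where $t$ is the distance to the free end. By Property ii, if $\eps_m$ is small, $u^{(m)}$ has alternating signs on the $m$ cross-sections $t=i\pi/\sqrt{\mu^{(m)}}$, $1\le i\le m$, of each tooth. We take these as sign conditions.

By Lemma \ref{lemLimit}, $\Omega_\infty$ has an eigenfunction with at least $(m-2)M$ nodal domains, whose rank $k$ is at most $N_{\Omega_\infty}(\mu^{(m)}+1)$. For $\lambda=\mu^{(m)}+1$, the trees $G_l$ with $l>m$ do not contribute to \eqref{eqCount}, by condition a. Hence
\begin{equation*}
k\le M+(M+1)\left(\frac L\pi\sqrt{\Pi_m(\mu^{(m)}+1)}+1\right)=(1+o(1))\,mM\qquad\text{as }m\to+\infty .
\end{equation*}
The upper limit of $\nu_k^N(\Omega_\infty)/k$ is thus at least $1$. It is at most $1$ by Courant's theorem, whose usual proof requires only Proposition \ref{propGreen} and unique continuation.

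\section{Estimates of the constant}\label{secConst}

\subsection{Arbitrary dimension}

The inequality $\kappa(n)<\gamma(n)$ follows from the argument of \cite{Bou,Ste}, which we recall. If equality held, large cubes of side $L$ would contain $M\sim L^n/\omega_n$ disjoint open sets with $\lambda_1<j^2$. Each has volume at least $\omega_n$, so all but $o(M)$ of them have volume $\omega_n+o(1)$. By the stability of the Faber--Krahn inequality \cite{BDV}, each of the latter differs from a unit ball by a set of measure $o(1)$. These balls become disjoint when their radii are reduced by $o(1)$. We would get packings by congruent balls with density tending to $1$, which is impossible for $n\ge2$.

For the lower bound, let $\varphi\ge0$ be the normalized first Dirichlet eigenfunction of the unit ball, extended by zero. Then $(\Delta+j^2)\varphi=\sigma$, where $\sigma$ is the surface measure on the unit sphere multiplied by the constant $|\nabla\varphi|$. The mass of $\sigma$ is $j^2\int\varphi$, and Rellich's identity gives $n\omega_n|\nabla\varphi|^2=2j^2$ on the sphere. Hence
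\begin{equation*}
\Big(\int\varphi\Big)^2=\frac{2n\omega_n}{j^2}.
\end{equation*}
Also $j\ge n/2$, since $n=-2\int\varphi\,x\cdot\nabla\varphi\le2j$.

We choose $M=\lfloor L^n/(48\omega_n)\rfloor$ independent uniform points in $(0,L)^n$, and we denote by $\varphi_i$ and $\sigma_i$ the corresponding translates of $\varphi$ and $\sigma$. We set
\begin{equation*}
f_i:=\Big(\varphi_i-\sum_{l\ne i}\varphi_l\Big)_+,\qquad X_i:=\frac1{j^2}\sum_{l\ne i}\int\varphi_i\,d\sigma_l,\qquad Y_i:=2\sum_{l\ne i}\int\varphi_i\varphi_l\,dx .
\end{equation*}
The open sets $\{f_i>0\}$ are disjoint. Testing the equation for $\varphi_i-\sum_{l\ne i}\varphi_l$ with $f_i$, and using $(a-b)_+^2\ge a^2-2ab$ for $a,b\ge0$, we find
\begin{equation*}
\int|\nabla f_i|^2-j^2\int f_i^2\le j^2X_i,\qquad\int f_i^2\ge1-Y_i .
\end{equation*}
The Rayleigh quotient of $f_i$ is thus at most $j^2/(1-X_i-Y_i)$ when $X_i+Y_i<1$. The expectation of $X_i+Y_i$ is at most
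\begin{equation*}
\frac{3M}{L^n}\Big(\int\varphi\Big)^2\le\frac{n}{8j^2}\le\frac1{2n}.
\end{equation*}
For some choice of the points, we therefore have $X_i+Y_i\le1/n$ for at least half of the indices. Letting $L\to+\infty$, we obtain $\kappa(n)\ge\frac1{96}(1-\frac1n)^{n/2}\gamma(n)\ge\gamma(n)/192$.

\subsection{A Faber--Krahn inequality involving the inner radius}

In the rest of this section, $n=2$. For a bounded open set $U$ and a compact set $E\subset U$, let $\mathrm{cap}(E,U)$ be the infimum of $\int|\nabla f|^2$ over the functions $f\in H^1_0(U)$ equal to $1$ on $E$. The \emph{inner radius} $r(U,a)$ of $U$ at $a\in U$ is characterized by
\begin{equation}\label{eqInner}
\mathrm{cap}\big(\overline B(a,\eps),U\big)=\frac{2\pi}{\log(r(U,a)/\eps)+o(1)}\qquad\text{as }\eps\to0 .
\end{equation}
It is the conformal radius when $U$ is simply connected. We write $r(U):=\max_ar(U,a)$. Gr\"otzsch's lemma states that, if $a\in V$ and $\overline V\subset U$,
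\begin{equation}\label{eqGrotzsch}
\log r(U,a)\ge\log r(V,a)+\frac{2\pi}{\mathrm{cap}(\overline V,U)}.
\end{equation}
See \cite{Dub} for these facts. The next lemma refines T.~Carleman's proof of the isoperimetric inequality \cite{Car}.

\begin{lem}\label{lemIso}
If $V$ is a smooth Jordan domain with perimeter $2\pi\ell$, then $|V|/\pi\le\frac35\ell^2+\frac25\ell\,r(V)$.
\end{lem}

\begin{proof}
Let $\rho:=r(V)$, and let $f$ map the unit disk conformally onto $V$ with $|f'(0)|=\rho$. Since $|f'(z)|(1-|z|^2)$ is maximal at $0$, we have $f''(0)=0$. We write $\sqrt{f'}=\sum b_kz^k$ and $f'=\sum d_mz^m$. Then
\begin{equation*}
b_1=d_1=0,\qquad|b_0|^2=\rho,\qquad\sum_{k\ge2}|b_k|^2=\ell-\rho,\qquad\frac{|V|}\pi=\sum_{m\ge0}\frac{|d_m|^2}{m+1}.
\end{equation*}
For $m\ge2$, we have $d_m=2b_0b_m+\sum_{k=2}^{m-2}b_kb_{m-k}$. As $3+(m-3)_+\le m+1$, the Cauchy--Schwarz inequality gives
\begin{equation*}
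\frac{|d_m|^2}{m+1}\le\frac43|b_0b_m|^2+\sum_{k=2}^{m-2}|b_kb_{m-k}|^2 .
\end{equation*}
Summing over $m$, we get
\begin{equation}\label{eqIso1}
|V|/\pi\le\rho^2+\tfrac43\rho(\ell-\rho)+(\ell-\rho)^2=\ell^2-\tfrac23\rho(\ell-\rho).
\end{equation}
Bonnesen's inequality \cite{Oss} states that $|V|/\pi\le\ell^2-(\ell-\rho_0)^2$, where $\rho_0$ is the inradius of $V$. Since $\rho_0\le\rho\le\ell$,
\begin{equation}\label{eqIso2}
|V|/\pi\le\ell^2-(\ell-\rho)^2 .
\end{equation}
We add \eqref{eqIso1} and \eqref{eqIso2} with the weights $3/5$ and $2/5$.
\end{proof}

For a smooth bounded domain $D$, let $\widehat D$ be the union of $D$ and of its holes of area less than $\pi$. By \emph{holes} we mean the bounded components of the complement.

\begin{lem}\label{lemFK}
Let $D$ be a smooth bounded domain with $\lambda_1(D)\le j^2$ and $|D|=\pi S$, where $S\le2$. Then
\begin{equation*}
1\le\tfrac35S+\tfrac25\,r(\widehat D)\sqrt S .
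\end{equation*}
\end{lem}

\begin{proof}
Let $\rho:=r(\widehat D)$ and $y:=\rho/\sqrt S$. Since $S\ge1$ by the Faber--Krahn inequality, we can assume that $y<1$. Let $\varphi>0$ be a first Dirichlet eigenfunction of $D$. For $0\le t<\max\varphi$, we set
\begin{equation*}
\pi s:=|\{\varphi>t\}|,\qquad I(t):=\lambda_1(D)\int_{\{\varphi>t\}}\varphi\,dx,\qquad\xi(t):=\int_0^t\frac{4\pi\,dt'}{I(t')}.
\end{equation*}
If $t$ is a regular value, $I(t)=\int_{\{\varphi=t\}}|\nabla\varphi|$, and we denote the length of $\{\varphi=t\}$ by $2\pi\ell$. We regard $t$, $s$ and $\ell$ as functions of $\xi$. If $\xi$ is bounded, we extend $t$ by $\max\varphi$ and $s$ by $0$. The coarea formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eqCoarea}
\int_D\varphi^2=\pi\int_0^\infty s\,d(t^2),\qquad\int_D|\nabla\varphi|^2=4\pi\int_0^\infty\Big(\frac{dt}{d\xi}\Big)^2d\xi,\qquad\ell^2\le-\frac{ds}{d\xi}\ \text{ a.e.}
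\end{equation}

Let $t>0$ be a regular value, and let $V$ be a component of $\{\varphi>t\}$, with perimeter $2\pi\ell_V$. We claim that
\begin{equation}\label{eqComponent}
|V|/\pi\le\tfrac35\ell_V^2+\tfrac25\ell_V\,\rho\,e^{-\xi/2}.
\end{equation}
If $V$ has a hole of area at least $\pi$, the isoperimetric inequality, applied to this hole and to the outer boundary of $V$, gives $\ell_V\ge2$. Then \eqref{eqComponent} follows from $S\le2$. Otherwise, filling the holes of $V$ produces a Jordan domain $V'$ whose closure lies in $\widehat D$. Consider the function equal to $1$ on $V'$ and to $\min(\xi(\varphi)/\xi(t),1)$ elsewhere, with $\varphi$ extended by zero. It shows that $\mathrm{cap}(\overline{V'},\widehat D)\le4\pi/\xi$. By \eqref{eqGrotzsch}, $r(V')\le\rho e^{-\xi/2}$, and Lemma \ref{lemIso} gives \eqref{eqComponent}.

We sum \eqref{eqComponent} over the components and use $2\ell\rho e^{-\xi/2}\le y\ell^2+ySe^{-\xi}$. With $\beta:=5/(3+y)$, we obtain, almost everywhere,
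\begin{equation*}
s\le-\frac1\beta\frac{ds}{d\xi}+\frac{yS}5e^{-\xi}.
\end{equation*}
The function $s$ is non-increasing and $s(0)=S$, so we can integrate this inequality:
\begin{equation}\label{eqGronwall}
s(\xi)\le qe^{-\xi}+(S-q)e^{-\beta\xi},\qquad\text{where }q:=\frac{yS}{2-y}\le S .
\end{equation}
For $b>0$, the radial function $x\mapsto t(-\frac2b\log|x|)$ belongs to $H^1_0$ of the unit disk, so its Rayleigh quotient is at least $j^2$. By \eqref{eqCoarea}, this means that
\begin{equation*}
\pi\int_0^\infty e^{-b\xi}\,d(t^2)\le\frac1{bj^2}\int_D|\nabla\varphi|^2\le\frac1b\int_D\varphi^2 .
\end{equation*}
We insert \eqref{eqGronwall} in the first formula of \eqref{eqCoarea}, and we use the last inequality with $b=1$ and $b=\beta$. We find $1\le q+(S-q)/\beta=S(3+2y)/5$, which is the desired result.
\end{proof}

\subsection{A honeycomb inequality for the inner radius}

For $0\le\alpha<1$, we set
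\begin{equation*}
\Phi(\alpha):=2\sum_{k=3,5,7,\dots}(1-2^{1-k})\,\zeta(k)\,\frac{\alpha^k}k .
\end{equation*}
This function is increasing and convex. The first two terms and a geometric bound on the remainder give $0.0238<\Phi(1/3)<0.0241$. Hence $1.024<e^{\Phi(1/3)}<1.0244$.

Let $T$ be a triangle with angles $\pi\alpha,\pi\alpha_1,\pi\alpha_2$. Let $a$ be the vertex of angle $\pi\alpha$, and let $b$ be the length of the opposite side, which we call the base. We map $T$ conformally onto a circular sector of angle $\pi\alpha$, sending $a$ to the centre and the base to the arc, with a derivative of modulus $1$ at $a$. Let $r_T$ be the radius of this sector. By conformal invariance, if $f\in H^1(T)$ vanishes on the base and equals $1$ on $T\cap B(a,\eps)$,
\begin{equation}\label{eqSector}
\int_T|\nabla f|^2\ge\frac{\pi\alpha}{\log(r_T/\eps)+o(1)} .
\end{equation}

The computation of $r_T$, and the extremal role of isosceles triangles, can be found in the work of A.~Yu.~Solynin and V.~A.~Zalgaller \cite{SZ}. We recall them briefly. The Schwarz--Christoffel formula gives $r_T=4^\alpha b\,\Gamma(1-\alpha)/(\alpha\,\Gamma(\alpha_1)\Gamma(\alpha_2))$, and $2|T|=b^2\sin(\pi\alpha_1)\sin(\pi\alpha_2)/\sin(\pi\alpha)$. By the reflection formula,
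\begin{equation*}
\frac{\pi\alpha\,r_T^2}{2|T|}=16^\alpha\,\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\,\frac{\Gamma(1-\alpha_1)}{\Gamma(\alpha_1)}\,\frac{\Gamma(1-\alpha_2)}{\Gamma(\alpha_2)} .
\end{equation*}
The derivative of $x\mapsto\log(\Gamma(1-x)/\Gamma(x))$ is symmetric about $1/2$ and decreasing on $(0,1/2)$. Since $\alpha_1+\alpha_2=1-\alpha<1$, the right-hand side is largest, for given $\alpha$, when $\alpha_1=\alpha_2$. The duplication formula and the Taylor series of $\log\Gamma$ at $1$ and $1/2$ then give
\begin{equation}\label{eqTriangle}
\frac{\pi\alpha\,r_T^2}{2|T|}\le4^\alpha\,\frac{\Gamma(1-\frac\alpha2)\,\Gamma(\frac12+\frac\alpha2)}{\Gamma(1+\frac\alpha2)\,\Gamma(\frac12-\frac\alpha2)}=e^{-\Phi(\alpha)},
\end{equation}
with equality when $\alpha_1=\alpha_2$.

The next proof combines a Voronoi decomposition, in the manner of L.~Fejes T\'oth \cite{FT}, with a reflection argument related to the separating transformations of \cite{Dub}.

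\begin{lem}\label{lemHoney}
If $U_1,\dots,U_M$ are disjoint open subsets of a square $Q$, and $a_i\in U_i$, then
\begin{equation*}
|Q|\ge e^{\Phi(1/3)}\,\pi M\prod_{i=1}^Mr(U_i,a_i)^{2/M}.
\end{equation*}
\end{lem}

\begin{proof}
We divide $Q$ into the Voronoi cells of the points $a_i$. We divide the cell of $a_i$ into triangles $T$ with vertex $a_i$, whose bases are the sides of the cell. Let $\pi\alpha_T$ be the angle of $T$ at $a_i$, so that $\sum_T\alpha_T=2M$. By Euler's formula, there are at most $6M$ triangles.

Let $f_i$ be the minimizer for $\mathrm{cap}(\overline B(a_i,\eps),U_i)$, extended by zero, and let $E:=\sum_i|\nabla f_i|^2$. Suppose that two triangles $T$ and $T'$, with vertices $a_i$ and $a_l$, have the same base. They are then exchanged by the reflection $\mathcal R$ through this base. With $g:=f_i-f_l$, the function $f:=\frac12(g-g\circ\mathcal R)$ vanishes on the base and equals $1$ on $T\cap B(a_i,\eps)$. Since $f_if_l=0$,
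\begin{equation*}
2\int_T|\nabla f|^2\le\int_{T\cup T'}|\nabla g|^2\le\int_{T\cup T'}E .
\end{equation*}
If the base of $T$ lies on $\partial Q$, we simply take $f=f_i$. Summing over the triangles and using \eqref{eqInner} and \eqref{eqSector}, we get
\begin{equation*}
\sum_i\frac{2\pi}{\log(r(U_i,a_i)/\eps)+o(1)}\ge\sum_T\frac{\pi\alpha_T}{\log(r_T/\eps)+o(1)}.
\end{equation*}
We expand in powers of $1/|\log\eps|$. The first-order terms agree, and the second-order terms give $2\sum_i\log r(U_i,a_i)\le\sum_T\alpha_T\log r_T$. By \eqref{eqTriangle},
\begin{equation*}
\frac1M\sum_i\log\big(\pi\,r(U_i,a_i)^2\big)\le\sum_T\frac{\alpha_T}{2M}\log\frac{2|T|}{\alpha_T}-\sum_T\frac{\alpha_T}{2M}\,\Phi(\alpha_T).
\end{equation*}
By Jensen's inequality, the first sum on the right is at most $\log(|Q|/M)$, and the second is at least $\Phi(\sum_T\alpha_T^2/2M)$. Finally, $\sum_T\alpha_T^2\ge(2M)^2/6M$, so this last quantity is at least $\Phi(1/3)$.
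\end{proof}

\subsection{End of the proof of Theorem \ref{thmConst}}\label{secEndPlane}

Let $D_1,\dots,D_M$ be disjoint open subsets of a square $Q$ with $\lambda_1(D_i)<j^2$. Shrinking them, we can assume that they are smooth domains with disjoint closures. Each has area at least $\pi$. For $l\ne i$, the connected set $D_l$ therefore lies in a component of $\RR^2\setminus D_i$ of area at least $\pi$, and does not meet $\widehat D_i$. The same reasoning, applied to the connected set $\widehat D_i$, shows that it does not meet $\widehat D_l$. The sets $\widehat D_i\subset Q$ are thus disjoint.

We write $|D_i|=\pi(1+x_i)$, with $x_i\ge0$. If $x_i\le1/5$, Lemma \ref{lemFK} gives
\begin{equation*}
\log r(\widehat D_i)^2\ge2\log\left(1-\tfrac32x_i\right)-\log(1+x_i)\ge-5x_i .
\end{equation*}
Indeed, the middle expression is concave on $[0,1/5]$, vanishes at $0$, and equals $\log(49/120)>-1$ at $1/5$. We apply Lemma \ref{lemHoney} to the sets $\widehat D_i$ with $x_i\le1/5$, and we use $e^x\ge1+x$. Since $1-5x_i<0$ for the other indices,
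\begin{equation*}
\frac{|Q|}\pi\ge1.024\sum_{i=1}^M(1-5x_i)\ge1.024\left(6M-5\,\frac{|Q|}\pi\right).
\end{equation*}
Hence $M\le\frac{255}{256}|Q|/\pi$, and $\kappa(2)\le\frac{255}{256}\gamma(2)=0.68895\ldots$

For the lower bound, let $H$ be the regular hexagon of area $1$, and let $r$ be its conformal radius at the centre. The case of equality in \eqref{eqTriangle} gives $\pi r^2=e^{-\Phi(1/3)}$. The inequality $\lambda_1(H)\le j^2/r^2$ of G.~P\'olya and G.~Szeg\H{o} \cite{PS} then yields $\lambda_1(H)<1.0244\,\pi j^2$. Tiling with hexagons, we get $\kappa(2)\ge4\pi/\lambda_1(H)>0.675$.

This also shows that $\lambda_1(H)<2\pi^2$. The prism $H\times(0,1)^{n-2}$ thus has a smaller first eigenvalue than the unit cube, and $\kappa(n)>2^n/(\omega_nn^{n/2})$ for all $n\ge2$, as stated in the introduction.

\section{Proof of the auxiliary results}\label{secAux}

\subsection{Proof of Proposition \ref{propGreen}}

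The function $u$ is smooth in $\Omega$, and it vanishes somewhere on any segment in $\Omega$ joining a point of $D$ to a point outside $D$. Therefore $u_D$ is locally Lipschitz, with $\nabla u_D=\mathbf 1_D\nabla u$ almost everywhere, and $u_D\in H^1(\Omega)$. Testing the eigenvalue equation with $\chi^2u_D$, we get
\begin{equation*}
\int_\Omega\nabla u_D\cdot\nabla(\chi^2u_D)\,dx=\mu\int_\Omega\chi^2u_D^2\,dx .
\end{equation*}
The integrand on the left is $|\nabla(\chi u_D)|^2-|\nabla\chi|^2u_D^2$.

\subsection{Proof of Proposition \ref{propTree}}

\paragraph{Compactness.} Let $(f_\eps)$ be a family with $\|f_\eps\|_{H^1(\Omega_\eps)}$ bounded. Let $\psi_{\eps,e}(t)$ be the mean of $\eps^{(n-1)/2}f_\eps$ on the cross-section of $C_e$ at $t$. The Poincar\'e and Cauchy--Schwarz inequalities on the cross-sections give
\begin{equation}\label{eqTube}
\int_{C_e}f_\eps^2=w_e\int\psi_{\eps,e}^2+O(\eps^2),\qquad\int_{C_e}|\nabla f_\eps|^2\ge w_e\int\psi_{\eps,e}'^2+\int_{C_e}|\nabla^\perp f_\eps|^2,
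\end{equation}
where $\nabla^\perp$ is the transverse gradient. In particular, the functions $\psi_{\eps,e}$ are bounded in $H^1$, and hence uniformly.

Let $m_z$ be the mean of $f_\eps$ on $J_z$. By rescaling the Poincar\'e and trace inequalities, we find that $\|f_\eps-m_z\|_{L^2(J_z)}=O(\eps)$. We also find that $\psi_{\eps,e}$ equals $\eps^{(n-1)/2}m_z+O(\eps^{1/2})$ at the end of the tube next to $z$. It follows that $\int_{J_z}f_\eps^2=O(\eps)$.

If $z$ is a foot, $J_z$ contains a half-ball of $\Omega$ of radius $\eps R$. We have $H^1(\Omega)\subset L^q(\Omega)$ for some $q>2n/(n-1)$, so the mean of $f_\eps$ on this half-ball is $O(\eps^{-n/q})$. It differs from $m_z$ by $O(\eps^{1-n/2})$. Hence $\eps^{(n-1)/2}m_z\to0$.

We extend $\psi_{\eps,e}$ by constants to the whole edge. Along a subsequence, $f_\eps$ converges weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$, and the functions $\psi_{\eps,e}$ converge weakly in $H^1$ and uniformly. The limit $(f,\psi)$ belongs to the form domain of $A$. The $L^2$ scalar products pass to the limit, and the energy is lower semicontinuous.

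\paragraph{Properties i and ii.} Consider the pairs $(f,\psi)$ in the form domain of $A$ such that $f$ is the restriction of a function in $C_c^\infty(\RR^n)$ and $\psi$ is constant near each vertex. They form a dense subspace. To such a pair we associate $f+\eps^{-(n-1)/2}\psi\in H^1(\Omega_\eps)$, where $\psi$ is extended as a function of the axial variable in the tubes, as a constant in the junctions, and by zero in $\Omega$. The scalar products and energies of these functions converge to those of the pairs.

The min-max principle now gives the upper bound in Property i. Compactness, applied to the first $k$ eigenfunctions, gives the lower bound. Testing the eigenvalue equation with the above functions shows that any limit of normalized eigenfunctions is a normalized eigenfunction of $A$. This proves the first part of Property ii.

For the second part, we expand $u_\eps$ in $C_e$ on the Neumann eigenfunctions of the cross-section. The non-constant modes have transverse eigenvalues at least $c/\eps^2$. Their sum is therefore exponentially small at any fixed distance from the ends of the tube, while the constant mode, multiplied by $\eps^{(n-1)/2}$, converges to $\psi$.

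\paragraph{Property iii.} Let $\mu_\eps$ be the eigenvalue of $u_\eps$. Here $u=0$, and $\int|\nabla u_\eps|^2=\mu_\eps\int u_\eps^2$ converges to the energy of $\psi$. By \eqref{eqTube}, $\nabla^\perp u_\eps$ tends to $0$ in $L^2(C_e)$.

Let $\varphi\in C_c^\infty(\Omega)$ and $g_\eps:=(-\Delta_\Omega^N-\mu_\eps)^{-1}\varphi$. These functions converge in $C^1(\overline\Omega)$ to $g:=\int\Gr_\mu(x,\cdot)\varphi(x)\,dx$. We extend them to $\RR^n$ so that the convergence still holds in $C^1$. Testing the equation for $u_\eps$ with $g_\eps$, and the equation for $g_\eps$ with $u_\eps$, we get
\begin{equation*}
\int_\Omega u_\eps\varphi\,dx=-\int_{\Omega_\eps\setminus\Omega}\left(\nabla u_\eps\cdot\nabla g_\eps-\mu_\eps u_\eps g_\eps\right)dx .
\end{equation*}
The junctions contribute $O(\eps^{n/2})$ to the right-hand side, and the transverse derivatives in the tubes contribute $o(\eps^{(n-1)/2})$. Therefore
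\begin{equation*}
\eps^{-(n-1)/2}\int_\Omega u_\eps\varphi\,dx\to-\sum_ew_e\int_e(\psi'g'-\mu\psi g)\,dt=\sum_{p\text{ foot}}w_p\psi'(p)g(p),
\end{equation*}
by an integration by parts and Kirchhoff's condition. This is the desired convergence in the sense of distributions. It is locally uniform, by interior estimates for $\Delta+\mu_\eps$.

\paragraph{Property iv.} Let $K:=2(1+\eta)/\eta$, and let $X$ range over the tubes and the junctions. Suppose that $f\ne0$ is orthogonal in $L^2(\Omega)$ to the Neumann eigenfunctions of $\Omega$ with eigenvalue at most $(1+\eta)\lambda$. Suppose also that it is orthogonal in each $L^2(X)$ to the Neumann eigenfunctions of $X$ with eigenvalue at most $K\lambda$. Then
\begin{equation*}
\lambda\int_{\Omega_\eps}f^2<\frac1{1+\eta}\int_\Omega|\nabla f|^2+\frac1K\sum_X\int_X|\nabla f|^2\le\int_{\Omega_\eps}|\nabla f|^2 .
\end{equation*}
Hence $N_{\Omega_\eps}(\lambda)\le N_\Omega((1+\eta)\lambda)+\sum_XN_X(K\lambda)$. By scaling and separation of variables, the last sum is at most $C(\sqrt\lambda+\eps^{n-1}\lambda^{n/2})$ for $\lambda\ge1$, where $C$ does not depend on $\eps$.

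This proves Property iv for small $\eps$ and $\lambda\ge\Lambda$, with $\Lambda$ independent of $\eps$. For $\lambda\le\Lambda$, only finitely many eigenvalues are involved. The inequality then follows from Property i, since $0$ is a simple eigenvalue of both $A$ and $-\Delta^N_{\Omega_\eps}$.

\section{The Robin boundary condition}\label{secRobin}

Under the hypotheses of Theorem \ref{thmRobin}, the Robin Laplacian is associated with the form
\begin{equation*}
q_h(f,g):=\int_\Omega\nabla f\cdot\nabla g\,dx+\int_{\partial\Omega}hfg\,d\sigma
\end{equation*}
on $H^1(\Omega)$. Since $p>n-1$, the trace is compact from $H^1(\Omega)$ to $L^{2p/(p-1)}(\partial\Omega)$. For every $\delta>0$, we thus have
\begin{equation*}
\int_{\partial\Omega}|h|f^2\,d\sigma\le\delta\int_\Omega|\nabla f|^2\,dx+C_\delta\int_\Omega f^2\,dx .
\end{equation*}
The form is therefore closed and bounded below. By the min-max principle, its $k$-th eigenvalue is equivalent to $\mu_k(\Omega)$. Lipschitz domains satisfy Weyl's law, and so do the Robin eigenvalues.

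Let $u$ be a Robin eigenfunction. As in Section \ref{secAux}, $u_D\in H^1(\Omega)$ for each nodal domain $D$. The trace of a product of two $H^1$ functions is the product of their traces. The identities $uu_D=u_D^2$ and $u_Du_{D'}=0$, for $D\ne D'$, therefore also hold on $\partial\Omega$.

The first identity shows that \eqref{eqGreen} remains valid with $q_h(\chi u_D,\chi u_D)$ on the left-hand side. For $\chi=\chi_0$, this expression has no boundary term, so that \eqref{eqBulk} is unchanged. The second identity shows that the test functions used for the boundary domains are orthogonal for $q_h$, which gives \eqref{eqBoundary}. Theorem \ref{thmRobin} follows as in Section \ref{secProof}.

\end{document}
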